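\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kmin}{\cK_{\inf}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Finite-Time Analysis of the $\kmin$--Strategy \\ via Wald's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the finite-time bound of \citet{MMS11} for the $\kmin$--strategy in stochastic multi-armed bandits. The pulls of a suboptimal arm are counted by Wald's identity, with no concentration inequality, and the optimal arm is handled by Doob's maximal inequality. The resulting bound is smaller than the original one, is in closed form, and holds for all distributions over $[0,1]$, finitely supported or not.
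\end{abstract}

\section{Introduction}

In the \textit{stochastic} bandit problem of \citet{Rob52}, a player samples repeatedly from several unknown distributions and tries to spend as few rounds as possible on those with a smaller mean. \smallskip

{\bf Setting.} There is a finite set $\cA$ of at least two arms. Arm $a$ carries a distribution $\nu_a$ over $[0,1]$, with mean $\mu_a$. In round $t \geq 1$ the player chooses an arm $A_t$ and observes a payoff $Y_t$, whose law given $A_t$ and the past is $\nu_{A_t}$. As usual, we realize the game by reading the successive payoffs of each arm from an infinite i.i.d.\ sequence attached to that arm. We fix an arm $a^\star$ of largest mean, denote its distribution and mean by $\nu^\star$ and $\mu^\star$, and set $\Delta_a = \mu^\star - \mu_a$. The regret after $T$ rounds is
\[
R_T = \sum_{a \in \cA} \Delta_a \, \E\bigl[ N_T(a) \bigr]\,, \qquad \mbox{where} \qquad N_T(a) = \sum_{t=1}^T \ind_{\{A_t = a\}}\,.
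\]
The task is thus to bound $\E\bigl[N_T(a)\bigr]$ when $\Delta_a > 0$. \smallskip

{\bf Known lower bounds.} By \citet{LR85} and \citet{BK96}, a strategy with subpolynomial regret on every problem must pull such an arm at least $\bigl(1+o(1)\bigr)(\log T)/\kmin(\nu_a,\mu^\star)$ times on average. Here $\kmin(\nu_a,\mu^\star)$ is the Kullback-Leibler divergence from $\nu_a$ to the set of distributions with mean above $\mu^\star$. \smallskip

{\bf Known upper bounds.} \citet{MMS11} proved a matching finite-time bound for the $\kmin$--strategy, run with the exploration function $f(t) = \log t$, when the distributions have finite supports. This is their main theorem, restated below as Theorem~\ref{th:MMS}. Their proof combines a non-asymptotic Sanov inequality, a study of the level sets and of the variations of $\kmin$, the method of types, a peeling argument and Hoeffding's inequality.

The strategy was studied again by \citet{CGMMS13}, under the name empirical KL-UCB. Arbitrary distributions over $[0,1]$ were then covered by \citet{GHMS22} and \citet{AJK21}, for other exploration functions, using tools from the work of \citet{HT10,HT15} on related algorithms. \smallskip

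{\bf Motivation.} The simplest analyses we know are those of \citet{GHMS22} and \citet{AJK21}. Besides a variational formula for $\kmin$, they use a deviation inequality for the optimal arm, together with a quadratic lower bound on the increments of $\kmin$ to make it summable. They also use a second, different, concentration inequality for the suboptimal arm, which is summed over all sample sizes beyond a well-chosen threshold. We show that most of this can be removed. \smallskip

{\bf Our contribution.} We keep the variational formula, which we prove, and add two short arguments.
\begin{itemize}
\item[--] For a suboptimal arm $a$, we consider a sum over its payoffs whose expectation is \emph{exactly} $\E\bigl[N_T(a)\bigr]$ times a value of $\kmin$. The definition of the strategy bounds this sum along every path. No probability of deviation is estimated for this arm, so no threshold on its sample size is needed either.
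\item[--] For the optimal arm, we bound the exponential of the empirical $\kmin$ by symmetric polynomials of the payoffs. These are reverse martingales whose means decay geometrically with the degree. Doob's inequality handles all sample sizes at once, with no types, no peeling and no quadratic lower bound.
\end{itemize}
This gives Theorem~\ref{th:main}, valid for all distributions over $[0,1]$. Section~\ref{sec:finite} deduces from it the bound of \citet{MMS11}, with the same constants and with three of its five terms removed. \smallskip

{\bf Related works and sources of the ideas.} Comparing the indices with the level $\mu^\star-\eps$ is the starting point of \citet{MMS11}. The variational formula is due to \citet{HT10}. Freezing its parameter at the value that is optimal for $\nu_a$, so as to get a sum of i.i.d.\ variables, is how the concentration inequalities mentioned above are proved. Bounding an expected sample size by a threshold plus an overshoot goes back to \citet{Wald47}, and Wald's identity is the standard tool for bandit \emph{lower} bounds \citep[see][]{GMS19}.

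The comparison~\eqref{eq:sympol} with symmetric polynomials appears in \citet[Theorem~3.3]{MRSWW26}. They fix the sample size and prove a maximal inequality over the degree, by means of demi-supermartingales. We fix the degree and maximize over the sample size, for which the classical reverse martingale property of $U$--statistics \citep{Hoe61,Berk66} is enough. For Bernoulli arms and a larger exploration function, a bound in the spirit of Lemma~\ref{lm:dev} can be found in \citet[Chapter~10]{LS20}. We have not found Lemma~\ref{lm:dev}, or the use of Wald's identity made in Theorem~\ref{th:main}, in earlier work.

\section{Definitions and tools}
\label{sec:tools}

We write $\cP$ for the set of probability distributions over $[0,1]$, $E(\nu)$ for the mean of $\nu \in \cP$, and $\delta_x$ for the Dirac mass at $x$.

\paragraph{Divergences:} Let $\cK(\nu,\nu') = \int \log (\mathrm{d}\nu/\mathrm{d}\nu') \d\nu$ if $\nu \ll \nu'$, and $\cK(\nu,\nu') = +\infty$ otherwise. We set
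\[
\kmin(\nu,m) = \inf \bigl\{ \cK(\nu,\nu') : \ \nu' \in \cP, \ E(\nu') > m \bigr\}\,,
\]
which is non-decreasing in $m \in [0,1]$.

\paragraph{Variational formula:} For $m \in (0,1)$ and $\lambda, x \in [0,1]$, let
\[
h_{m,\lambda}(x) = 1 - \lambda + \lambda \, \frac{1-x}{1-m} \qquad \mbox{and} \qquad L_m = \log \frac{1}{1-m}\,.
\]
Note that $\log h_{m,\lambda} \leq L_m$ and that $(1-m) L_m \leq m$. The next lemma is proved in the appendix.

\begin{lemma}[\citealp{HT10}]
\label{lm:var}
For all $\nu \in \cP$ and $m \in (0,1)$,
\[
\kmin(\nu,m) = \max_{\lambda \in [0,1]} \int \log h_{m,\lambda} \d\nu\,.
\]
If $\nu$ has a finite support, the infimum defining $\kmin(\nu,m)$ may be restricted to finitely supported $\nu'$.
\end{lemma}

The last sentence shows that our $\kmin$ agrees with that of \citet{MMS11} for finitely supported distributions, in particular for empirical ones. The formula gives $\kmin(\nu,m) \leq L_m$. Moreover, for $0 < q < m < 1$ we have $h_{m,\lambda} \leq \frac{1-q}{1-m} \, h_{q,\lambda}$, and therefore
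\begin{equation}
\label{eq:reg}
0 \leq \kmin(\nu,m) - \kmin(\nu,q) \leq \log \frac{1-q}{1-m} \leq \frac{m-q}{1-m}\,.
\end{equation}

\paragraph{Doob's maximal inequality:} If $M_1,\ldots,M_n$ is a non-negative martingale, then for all $t>0$ we have $\P\{ \max_i M_i > t \} \leq \E[M_n]/t$.

\section{Finite-time analysis for distributions over $[0,1]$}

\subsection{A deviation inequality for $\kmin$}

The following lemma will bound the expected number of rounds in which the optimal arm is underestimated.

\begin{lemma}
\label{lm:dev}
Let $X_1,X_2,\ldots$ be i.i.d.\ in $[0,1]$ with mean $\mu$, and let $\hat{\nu}_k = \frac{1}{k} \sum_{i=1}^k \delta_{X_i}$. For all $m \in (0,\mu)$,
\[
\sum_{t \geq 2} \P \Bigl\{ \exists \, k \geq 1 : \ k \, \kmin(\hat{\nu}_k, m) > \log t \Bigr\} \leq \frac{\mu(1-\mu)}{(\mu-m)^2}\,.
\]
\end{lemma}

\begin{proof}
The variables $Z_i = (1-X_i)/(1-m)$ lie in $[0,e^{L_m}]$ and have mean $r = (1-\mu)/(1-m) < 1$. For $0 \leq j \leq k$, let $U_{j,k}$ be the average of $\prod_{i \in I} Z_i$ over the subsets $I \subseteq \{1,\ldots,k\}$ of size $j$; in particular, $U_{0,k} = 1$. By Lemma~\ref{lm:var},
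\begin{equation}
\label{eq:sympol}
e^{k \, \kmin(\hat{\nu}_k,m)} = \max_{\lambda \in [0,1]} \prod_{i=1}^k (1-\lambda+\lambda Z_i)
= \max_{\lambda \in [0,1]} \sum_{j=0}^k \binom{k}{j} \lambda^j (1-\lambda)^{k-j} \, U_{j,k} \leq \max_{0 \leq j \leq k} U_{j,k}\,.
\end{equation}
For $t \geq 2$, the event in the statement thus implies that $U_{j,k} > t$ for some $k \geq j \geq 1$.

Fix $j \geq 1$. The $\sigma$--algebras $\cG_k = \sigma(\hat{\nu}_k, X_{k+1}, X_{k+2},\ldots)$ decrease with $k$. Given $\cG_k$, the variables $Z_1,\ldots,Z_k$ are exchangeable, and $U_{j,k}$ is $\cG_k$--measurable. Hence $U_{j,k} = \E[ Z_1 \cdots Z_j \mid \cG_k ]$ for $k \geq j$. So $U_{j,n}, U_{j,n-1}, \ldots, U_{j,j}$ is a non-negative martingale with mean $r^j$, for every $n \geq j$. Applying Doob's inequality and letting $n \to \infty$, we get
\[
\P \bigl\{ \exists \, k \geq j : \ U_{j,k} > t \bigr\} \leq r^j/t\,.
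\]
This probability vanishes for $t \geq e^{j L_m}$, because $U_{j,k} \leq e^{j L_m}$. The sum in the statement is therefore at most
\[
\sum_{j \geq 1} \, r^j \!\! \sum_{2 \leq t < e^{j L_m}} \frac{1}{t} \ \leq \ L_m \sum_{j \geq 1} j \, r^j = \frac{L_m \, r}{(1-r)^2} = \frac{(1-m) L_m \, (1-\mu)}{(\mu-m)^2}\,,
\]
and $(1-m)L_m \leq m \leq \mu$.
\end{proof}

\subsection{The strategy and its performance}

For $t \geq |\cA|$, let $\hat{\nu}_{a,N_t(a)}$ be the empirical distribution of the $N_t(a)$ payoffs received from arm $a$ in the first $t$ rounds. Figure~\ref{fig:strategy} recalls the $\kmin$--strategy with $f(t) = \log t$. The rule used to break ties plays no role in what follows.

\begin{figure}[ht]
\rule{\linewidth}{.5pt}
{\small
\emph{Rounds $1$ to $|\cA|$}: play every arm once. \smallskip \\
\emph{Round $t+1$, for $t \geq |\cA|$}: play an arm $A_{t+1}$ maximizing over $a \in \cA$ the index
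\[
B^+_{a,t} = \sup \Bigl\{ q \in [0,1] : \ N_t(a) \, \kmin\bigl( \hat{\nu}_{a,N_t(a)}, q \bigr) \leq \log t \Bigr\}\,.
\]
}
\rule{\linewidth}{.5pt} \vspace{-.6cm}
\caption{\label{fig:strategy} The $\kmin$--strategy with exploration function $\log t$.}
\end{figure}

Since $\kmin(\nu,\,\cdot\,)$ is non-decreasing and, by~\eqref{eq:reg}, continuous on $(0,1)$, we have for all $m \in (0,1)$,
\begin{equation}
\label{eq:index}
B^+_{a,t} \geq m \qquad \Longleftrightarrow \qquad N_t(a) \, \kmin\bigl( \hat{\nu}_{a,N_t(a)}, m \bigr) \leq \log t\,.
\end{equation}

\begin{theorem}
\label{th:main}
Let the arms have arbitrary distributions over $[0,1]$. For every suboptimal arm $a$, every $\eps \in (0,\Delta_a)$ and every $T \geq 1$, the $\kmin$--strategy satisfies
\[
\kmin(\nu_a,\mu^\star-\eps) \ \E\bigl[ N_T(a) \bigr] \leq \log T + \log \biggl( \frac{1}{1-\mu^\star+\eps} \biggr) \min \biggl\{ T, \ 1 + \frac{\mu^\star(1-\mu^\star)}{\eps^2} \biggr\}\,.
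\]
\end{theorem}

When $\mu^\star < 1$, we may take $\eps = (\log T)^{-1/3}$ for large $T$ and use~\eqref{eq:reg}. This yields
\[
R_T \leq \sum_{a : \Delta_a > 0} \frac{\Delta_a \log T}{\kmin(\nu_a,\mu^\star)} + O\bigl( (\log T)^{2/3} \bigr)\,,
\]
which matches the lower bound to first order.

\begin{proof}
Let $m = \mu^\star - \eps \in (0,1)$. By Lemma~\ref{lm:var}, there is a $\lambda$ such that $h = h_{m,\lambda}$ satisfies $\int \log h \d\nu_a = \kmin(\nu_a,m)$. As $\log h \leq L_m$, the function $\log h$ is $\nu_a$--integrable. We study
\[
W_t = \sum_{s=1}^t \ind_{\{A_s = a\}} \log h(Y_s)\,, \qquad W_0 = 0\,.
\]

\textbf{Step 1: The expectation of $W_T$.} Conditioning the $s$--th term on $A_s$ gives Wald's identity,
\begin{equation}
\label{eq:wald}
\E[W_T] = \kmin(\nu_a,m) \ \E\bigl[ N_T(a) \bigr]\,.
\end{equation}

\textbf{Step 2: A pathwise bound on $W_T$.} Call a time $t \in \{|\cA|,\ldots,T-1\}$ \emph{good} if $B^+_{a^\star,t} \geq m$ and \emph{bad} otherwise, and let $D$ be the number of bad times. Let $\tau$ be the last good time such that $A_{\tau+1} = a$, with $\tau = 0$ if there is none.

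If $\tau > 0$, then $B^+_{a,\tau} \geq B^+_{a^\star,\tau} \geq m$, so that by Lemma~\ref{lm:var} and~\eqref{eq:index},
\[
W_\tau = N_\tau(a) \int \log h \d\hat{\nu}_{a,N_\tau(a)} \leq N_\tau(a) \, \kmin\bigl( \hat{\nu}_{a,N_\tau(a)}, m \bigr) \leq \log T\,.
\]
The bound $W_\tau \leq \log T$ also holds if $\tau = 0$. In both cases, every pull of $a$ in rounds $\tau+1,\ldots,T$, except the first one, occurs at a round $t+1$ where $t$ is bad. There are thus at most $\min\{T,1+D\}$ pulls of $a$ in these rounds, and each adds at most $L_m$ to the sum. Hence
\begin{equation}
\label{eq:path}
W_T \leq \log T + L_m \min\{ T, \, 1+D \}\,.
\end{equation}

\textbf{Step 3: The number of bad times.} Let $\hat{\nu}_k$ be the empirical distribution of the first $k$ terms of the payoff sequence of $a^\star$. If $t$ is bad, then $t \geq |\cA| \geq 2$ and, by~\eqref{eq:index}, $k \, \kmin(\hat{\nu}_k,m) > \log t$ for $k = N_t(a^\star)$. Lemma~\ref{lm:dev} therefore gives $\E[D] \leq \mu^\star(1-\mu^\star)/\eps^2$. It remains to take expectations in~\eqref{eq:path} and to use~\eqref{eq:wald}.
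\end{proof}

\begin{remark}
The time $\tau$ is not a stopping time. This is harmless, since it is only used in the pathwise bound~\eqref{eq:path}, while~\eqref{eq:wald} is applied at the fixed time $T$. The same proof works for any non-decreasing exploration function $f \geq \log$, with $f(T)$ in place of $\log T$.
\end{remark}

\section{The bound for distributions with finite support}
\label{sec:finite}

We now deduce the original statement. Only a comparison of constants is involved.

\begin{theorem}[\citealp{MMS11}, Section~4.2]
\label{th:MMS}
Suppose that $\mu^\star \in (0,1)$ and that $\nu^\star$ has a finite support $\cS^\star$. Let $a$ be a suboptimal arm with finite support and $\mu_a > 0$. If $c_a > 0$ and
\[
0 < \eps < \min \left\{ \Delta_a, \ \frac{c_a/2}{1+c_a} \, (1-\mu^\star) \, \kmin(\nu_a,\mu^\star) \right\},
\]
then the $\kmin$--strategy satisfies
\begin{multline*}
\E\bigl[ N_T(a) \bigr] \leq \frac{(1+c_a) \log T}{\kmin(\nu_a,\mu^\star)}
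+ \frac{1}{\eps^2} \log \biggl( \frac{1}{1-\mu^\star+\eps} \biggr) \sum_{k=1}^T (k+1)^{|\cS^\star|} \, e^{-k\eps^2} \\
+ 1 + \frac{1}{1-e^{-\Theta_a(c_a,\eps)}} + \frac{1}{(\Delta_a-\eps)^2}\,,
\end{multline*}
where, with $k_0 = \bigl\lceil (1+c_a)(\log T)/\kmin(\nu_a,\mu^\star) \bigr\rceil$,
\[
\Theta_a(c_a,\eps) = \inf \biggl\{ \cK(\nu',\nu_a) : \ \kmin(\nu',\mu^\star) < \frac{\log T}{k_0} + \frac{\eps}{1-\mu^\star} \biggr\}\,.
\]
\end{theorem}

The three terms on the second line of the bound are non-negative. We prove the inequality without them.

\begin{proof}
Write $K = \kmin(\nu_a,\mu^\star)$ and $m = \mu^\star - \eps$. The assumption gives $\eps < (1-\mu^\star)K/2$. Hence $\eps < K/2$ and, since $(1-\mu^\star)K \leq (1-\mu^\star)L_{\mu^\star} \leq \mu^\star$, also $\eps < 1/2$. By~\eqref{eq:reg},
\[
\kmin(\nu_a,m) \geq K - \frac{\eps}{1-\mu^\star} \geq \frac{1+c_a/2}{1+c_a} \, K \geq \max \biggl\{ \frac{K}{1+c_a}, \, \frac{K}{2} \biggr\} \geq \max \biggl\{ \frac{K}{1+c_a}, \, \eps \biggr\}\,.
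\]
Let $n = \min\bigl\{ T, \lfloor \eps^{-2} \rfloor \bigr\}$. As $\eps^{-2} > 4$, we have $1 + \eps^{-2}/4 \leq \eps^{-2} - 1 \leq \lfloor \eps^{-2} \rfloor$, so the minimum in Theorem~\ref{th:main} is at most $n$. That theorem thus gives
\[
\E\bigl[ N_T(a) \bigr] \leq \frac{(1+c_a)\log T}{K} + \frac{L_m}{\eps^2} \, n \eps\,.
\]
Finally, $(k+1)^{|\cS^\star|} e^{-k\eps^2} \geq 2/e > \eps$ for $1 \leq k \leq n$, so that $n \eps \leq \sum_{k=1}^T (k+1)^{|\cS^\star|} e^{-k\eps^2}$.
\end{proof}

\paragraph{Conclusion.} The finite-time optimality of the $\kmin$--strategy follows from the variational formula, Wald's identity and Doob's inequality, and finiteness of the supports is not needed. We do not claim that the remainder $(\log T)^{2/3}$ is sharp. For other strategies, \citet{HT15} and \citet{GHMS22} obtain a negative second-order term of order $\log\log T$, by longer arguments.

\appendix

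\section{Proof of Lemma~\ref{lm:var}}

The argument is the usual first-order characterization of a log-optimal portfolio \citep[Chapter~16]{CT06}; see also \citet{HT10} and \citet{GHMS22}.

\begin{proof}
We drop the index $m$. The map $\lambda \mapsto \int \log h_\lambda \d\nu$ vanishes at $0$, and is upper semi-continuous by Fatou's lemma, since $\log h_\lambda \leq L_m$. It therefore attains its maximum $G \in [0,L_m]$ at some $\lambda^\star$. Let $h = h_{\lambda^\star}$. Then $\log h$ is $\nu$--integrable, and in particular $h > 0$ $\nu$--almost surely. \smallskip

\textbf{Step 1: $\kmin(\nu,m) \geq G$.} Let $E(\nu') > m$ and $\cK(\nu,\nu') < \infty$. Then $\int h \d\nu' \leq 1$, and by Jensen's inequality,
\[
G - \cK(\nu,\nu') = \int \log \frac{h}{\mathrm{d}\nu/\mathrm{d}\nu'} \d\nu \leq \log \int h \d\nu' \leq 0\,.
\]

\textbf{Step 2: $\kmin(\nu,m) \leq G$.} Let $u$ be either $h_0 = 1$ or $h_1$, and let $s \in (0,1/2]$. The function $(1-s)h + su$ is again of the form $h_\lambda$, so by maximality,
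\[
\int \frac{1}{s} \log \Bigl( 1 + s \bigl( u/h - 1 \bigr) \Bigr) \d\nu \leq 0\,.
\]
The integrand is at least $-2\log 2$ and increases to $u/h - 1$ as $s$ decreases to $0$. By monotone convergence,
\[
\int \frac{1}{h} \d\nu \leq 1 \qquad \mbox{and} \qquad \int \frac{h_1}{h} \d\nu \leq 1\,.
\]
By the first inequality, the measure $(1-s)\,h^{-1}\nu$ has mass less than $1$. We complete it into a probability distribution $\nu'_s$ by adding a multiple of $\delta_1$. As $h_1(1) = 0$, the second inequality gives $\int h_1 \d\nu'_s \leq 1-s < 1$, that is, $E(\nu'_s) > m$. By construction $\nu \ll \nu'_s$ with $\mathrm{d}\nu/\mathrm{d}\nu'_s \leq h/(1-s)$, whence
\[
\kmin(\nu,m) \leq \cK(\nu,\nu'_s) \leq G - \log(1-s)\,.
\]
Letting $s \to 0$ proves the formula. The last claim of the lemma holds because $\nu'_s$ has a finite support whenever $\nu$ does.
\end{proof}

\end{document}
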